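\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,hyperref}
\numberwithin{equation}{section}
\def\vp{\varphi}
\def\eps{\epsilon}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\bk{\mathbf{k}}
\def\loc{\mathrm{loc}}

\begin{document}

\title{\Large\sc Integrable Virasoro charges in\\ Einstein-scalar gravity in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional gravity coupled to a scalar whose potential decays as $-e^{-\sqrt{2\alpha}\Phi}$, for every $0<\alpha<1$ and arbitrary faster decaying corrections. We give conformally invariant boundary conditions that retain the propagating scalar mode, and we obtain the surface charges in closed form. An invariant family of solutions has integrable charges if and only if one boundary scalar equals a fixed constant. On each such family the charges are conserved, and their ordinary Dirac brackets form two Virasoro algebras with a constant central charge. For $\alpha=1/2$, Anabal\'on, Gonz\'alez, Neira-Gallegos and Oliva had found non-integrable charges and a field dependent extension that approaches the Brown-Henneaux value at late times. We show that their exact solutions lie in integrable families, that the central charge has this value at all times, and that the remainder of their extension is a coboundary.
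\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about holography in three dimensions rests on the result of Brown and Henneaux: the charges of asymptotically AdS$_3$ spacetimes generate two Virasoro algebras \cite{BH}. It is natural to ask how much of this survives when a scalar field runs to infinity at the boundary and the curvature decays to zero, as it does for the Chan-Mann black holes \cite{CM} and for non-conformal branes \cite{KST}.

Anabal\'on, Gonz\'alez, Neira-Gallegos and Oliva addressed this question in \cite{AGNO} for the potentials
\begin{equation}\label{Vsrc}
V(\Phi)=-\frac{6}{l^2}e^{-\Phi}+\frac{4k}{l^2}e^{-3\Phi/2}+\cdots\,.
\end{equation}
In a conformal Bondi gauge they found that the two-dimensional conformal group acts at infinity, with charges that are finite but not integrable. On a family of exact solutions they computed the Barnich-Troessaert bracket \cite{BT}. It has a field dependent extension, which reduces to the central charge $3kl/2G$ only in the infinite future. Their analysis concerns a single exponent, and their ansatz forces $e^{\Phi/2}$ to be linear in the radial coordinate, which excludes generic scalar waves.

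In this article we remove both restrictions and obtain a true canonical realization of the symmetry. We label the exponent by $q=\alpha/(1-\alpha)$, so that \eqref{Vsrc} has $q=1$. For every $q>0$ we show the following.
\begin{enumerate}
\item The boundary conditions \eqref{bc} admit the general asymptotic solution. Its data are a boundary field $\theta$ and a symmetric tensor $T_{ab}$, whose trace $T$ is free. The charges are finite, are given by \eqref{main}, and need no counterterm when $q<2$.
\item A connected family of solutions that is invariant under the symmetries has integrable charges if and only if $T=\lambda e^{2\theta}$ for a fixed constant $\lambda$. The charges are then conserved.
\item On each of these sectors the Dirac brackets form two commuting Virasoro algebras. The central charge is a constant, determined by the conformal factor in the boundary conditions. On the full phase space the Barnich-Troessaert bracket has the same constant extension.
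\item For the potential and conformal factor of \cite{AGNO}, $c=3kl/2G$ at all times. Their black holes and domain walls lie in integrable sectors.
\end{enumerate}
The integrability in item 2 refers to the symplectic form that includes the corner term of the Gibbons-Hawking action \cite{HW}. This term is absent from \cite{AGNO}, and we show that it accounts for all the non-integrability of their domain walls.

Our main tool is the radial Hamilton-Jacobi expansion, viewed as a canonical transformation \cite{PSS,Pap1,Pap2}. That expansion and the identification of the free data are known \cite{KST,Pap2}; we derive them in the appendices only to obtain the estimates we need. A dynamical boundary Weyl factor, often with a Liouville action, is familiar from pure AdS gravity \cite{CoMa,Tro,AP,AS,CBC}, and the idea of relating the two modes of a scalar to obtain integrable charges comes from \cite{HMTZ}. Corner terms are known to affect the integrability and gauge dependence of charges \cite{RZ,MZ,CG}, and a covariant choice of integrable part is known to remove field dependent cocycles \cite{RS}. Such cocycles also occur at null infinity in three-dimensional gravity with matter \cite{BGMO,CDGM}. To our knowledge, items 1--4 have not been obtained before for these backgrounds.

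Section \ref{s2} describes the model and section \ref{s3} the boundary conditions. In section \ref{s4} we compute the charges and classify the integrable sectors. Section \ref{s5} contains exact solutions and section \ref{s6} the charge algebra. Section \ref{s7} discusses the limits of the analysis and compares it with the Bondi gauge. Two appendices contain the asymptotic estimates.

\section{The model}\label{s2}

We consider the action
\begin{equation}
S=\frac{1}{16\pi G}\int d^3x\sqrt{-g}\left[R-\frac12\nabla_\mu\Phi\nabla^\mu\Phi-V(\Phi)\right]
\end{equation}
with any smooth potential such that, for some $q>0$,
\begin{equation}\label{V}
V=-\frac{(q+1)(q+2)}{l^2}X^{-2q}\left(1+O(X^{-\eps})\right),\quad X=e^{\Phi/b},\quad b=\sqrt{2q(q+1)}\,.
\end{equation}
We set $l=1$ except in the final values of the central charge. The letter $\eps$ denotes a positive number that may decrease from line to line. The symbol $O(X^s)$ means bounded by $X^s$ times a power of $\log X$, locally uniformly along the boundary. The same bound is understood to hold after any number of tangential derivatives, logarithmic radial derivatives and field variations.

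At large $\Phi$ the potential derives from a superpotential (appendix \ref{A}),
\begin{equation}\label{W}
V=2W_\Phi^2-2W^2,\qquad W=(q+1)X^{-q}\left(1+O(X^{-\eps})\right),
\end{equation}
where the subscript denotes a derivative. We fix one such $W$ and define $C(\Phi)$ and $A(\Phi)$ by
\begin{equation}\label{AC}
C_\Phi=-\frac{1}{2W_\Phi}\,,\qquad A_\Phi=WC_\Phi\,,\qquad e^{A}=X^{q+1}\left(1+O(X^{-\eps})\right).
\end{equation}
Note that $C=O(X^q)$. The theory has the domain wall solution
\begin{equation}\label{wall}
ds^2=dC^2+e^{2A}\eta_{ab}dx^adx^b,\qquad \eta_{ab}dx^adx^b=-du^2+d\vp^2,
\end{equation}
with $\vp\sim\vp+2\pi$. Its curvature decays as $X^{-2q}$.

We use a radial foliation with lapse $N$, shift $N^a$, induced metric $h_{ab}$ and outward unit normal $n$. The momenta conjugate to $z=(h_{ab},\Phi)$ are $p=(\pi^{ab},\pi_\Phi)$, with
\begin{equation}
\pi^{ab}=\sqrt{-h}\,(Kh^{ab}-K^{ab}),\qquad \pi_\Phi=-\sqrt{-h}\,n^\mu\partial_\mu\Phi\,.
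\end{equation}
We write $p\cdot\delta z=\pi^{ab}\delta h_{ab}+\pi_\Phi\delta\Phi$. Estimates on $p$ always refer to $\pi^a{}_b$ and $\pi_\Phi$. The constraints are
\begin{equation}\label{constraints}
\begin{split}
\cH&=\langle p,p\rangle-\sqrt{-h}\left(R[h]-\tfrac12 D^a\Phi D_a\Phi-V\right),\\
\cH_b&=-2\partial_a\pi^a{}_b+p\cdot\partial_b z\,,
\end{split}
\end{equation}
where $\sqrt{-h}\,\langle p,p\rangle=(\pi^a{}_a)^2-\pi^a{}_b\pi^b{}_a-\frac12\pi_\Phi^2$.

\section{Asymptotic symmetries}\label{s3}

As in \cite{AGNO}, we factor a function of the scalar out of the metric. We choose a real constant $\kappa$ and any function $\Omega(\Phi)$ with
\begin{equation}\label{Omega}
\Omega^2=e^{A}\left[1+\frac{(q+1)^2}{4q}\,\kappa\,X^{-q}+O(X^{-q-\eps})\right].
\end{equation}
The reason for this choice will appear in \eqref{kappa}. The boundary conditions at $\rho\to\infty$ are
\begin{equation}\label{bc}
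\begin{split}
\Omega(\Phi)&=\rho\,e^{-\theta(u,\vp)}\left(1+O(X^{-\eps})\right),\\
ds^2&=\rho^2\Omega^2\,\eta_{ab}dx^adx^b\\
&\quad+\frac{4}{W^2}\left[\left(1+O(X^{-\eps})\right)\frac{d\rho^2}{\rho^2}+O(1)\,dx^a\frac{d\rho}{\rho}+O(1)\,dx^adx^b\right],
\end{split}
\end{equation}
where $\theta$ is free to vary. Since $W^{-2}=\rho^2\Omega^2\,O(X^{-2})$, they imply
\begin{equation}\label{adm}
h_{ab}=\rho^2\Omega^2\left(\eta_{ab}+O(X^{-2})\right),\quad \rho NW=2+O(X^{-\eps}),\quad \rho N^a=O(X^{-2}).
\end{equation}
In particular $\gamma_{ab}\equiv e^{-2A}h_{ab}$ tends to $e^{2\theta}\eta_{ab}$.

Let $s=f\partial_u+Y\partial_\vp$ be a conformal Killing vector of $\eta_{ab}$. This means $\dot f=Y'$ and $\dot Y=f'$, where a dot is $\partial_u$ and a prime is $\partial_\vp$. Set $\sigma=\frac12\partial_as^a=Y'$. The vector
\begin{equation}\label{xi}
\xi=s^a\partial_a-\sigma\rho\,\partial_\rho
\end{equation}
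leaves $\rho^2\eta_{ab}dx^adx^b$ invariant and shifts $d\rho/\rho$ by $-d\sigma$. It therefore preserves \eqref{bc}, and
\begin{equation}\label{dtheta}
\delta_s\theta=s^a\partial_a\theta+\sigma\,.
\end{equation}
The Lie brackets of these vectors reproduce $[s_1,s_2]$, so they span two Witt algebras. Corrections to \eqref{xi} of relative order $X^{-2}$ do not affect any of the limits below.

These conditions contain those of \cite{AGNO}. For the potential \eqref{Vsrc} we have $X=e^{\Phi/2}$, and \eqref{W} and \eqref{AC} give
\begin{equation}
W=\frac2X-\frac{k}{X^2}+\cdots,\qquad A=2\log X-\frac kX+\cdots.
\end{equation}
Hence $\Omega=e^{\Phi/2}$ satisfies \eqref{Omega} with $\kappa=k$. The metrics of \cite{AGNO} are
\begin{equation}\label{bondi}
ds^2=X^2\left[\cV dv^2-2dv\,d\rho+2\,\cU dv\,d\vp+\rho^2d\vp^2\right],
\end{equation}
with $\cV=-\rho^2+\cV_0+O(\rho^{-1})$, $\cU=\cU_0+O(\rho^{-1})$ and $X=\rho\,\cE+O(1)$, where $\cE=e^{-\theta}$. The field independent substitution $v=u+1/\rho$ brings them to the form \eqref{bc}. It also brings their Killing vectors to the form \eqref{xi}, up to corrections of relative order $X^{-2}$.

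\section{Phase space and charges}\label{s4}

\subsection{Asymptotic solutions}\label{s41}

The divergent part of the momenta is the variational derivative $p_\loc$ of a local covariant Lagrangian $L_\loc=\sum_{2n\le q+2}L_{2n}$, where $L_{2n}$ contains $2n$ derivatives. The first two terms are
\begin{equation}\label{L02}
L_0=2\sqrt{-h}\,W,\qquad L_2=\sqrt{-h}\left(C\,R[h]-D^aC\,D_aA\right),
\end{equation}
and they are the only ones when $q<2$. The shift $\hat p=p-p_\loc$ is a canonical transformation, and it preserves the form of $\cH_b$ because $L_\loc$ is covariant. The momentum conjugate to $\Phi$ at fixed $\gamma_{ab}$ is $P=\hat\pi_\Phi+2A_\Phi\hat\pi^a{}_a$. Appendix \ref{A} shows that
\begin{equation}\label{newH}
C_\Phi\cH=P+\cR,\qquad \cR=O(X^{-\eps})+O(X^{-2})\,\hat p+O(X^{-q-2})\,\hat p\,\hat p\,,
\end{equation}
with coefficients that are local functions of $\gamma_{ab}$ and $\Phi$.

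In appendix \ref{B} we deduce that every solution obeying \eqref{bc} satisfies
\begin{equation}\label{limit}
2\hat\pi^a{}_b=t^a{}_b(u,\vp)+O(X^{-\eps}),\qquad P=O(X^{-\eps}).
\end{equation}
We move boundary indices with $\eta_{ab}$ and write $t=t^a{}_a$. The tensor $t_{ab}$ is symmetric, and $\hat p\cdot\delta z\to t\,\delta\theta$. The momentum constraint thus becomes
\begin{equation}\label{wardt}
\partial^at_{ab}=t\,\partial_b\theta\,.
\end{equation}
The same appendix proves two further facts. First, the radial part of \eqref{xi} acts trivially on $t^a{}_b$, so $\delta_st_{ab}=\cL_st_{ab}$. Second, every pair $(\theta,t_{ab})$ obeying \eqref{wardt} comes from a solution to all orders in the asymptotic expansion. Thus $\theta$ and $t$ are both free functions of two variables, as expected for one propagating scalar. In \cite{AGNO} the only such function is $\theta$.

The charges will involve the combination
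\begin{equation}\label{T}
T_{ab}=t_{ab}+\kappa\left[2\partial_a\theta\partial_b\theta-\eta_{ab}(\partial\theta)^2-2\partial_a\partial_b\theta+2\eta_{ab}\Box\theta\right],
\end{equation}
where $\Box\theta=\theta''-\ddot\theta$. Its trace is $T=t+2\kappa\Box\theta$. From \eqref{wardt}, \eqref{dtheta} and $\Box\sigma=0$ we find
\begin{equation}\label{ward}
\partial^aT_{ab}=T\,\partial_b\theta\,,\qquad \delta_sT_{ab}=\cL_sT_{ab}-2\kappa\,\partial_a\partial_b\sigma\,.
\end{equation}

\subsection{Surface charges}\label{s42}

We obtain the charges from the variation of the constraints, as in \cite{RT}, but with the radial foliation. For $\xi=\xi^\perp n+\xi_\parallel^a\partial_a$, integration by parts gives
\begin{equation}\label{RTid}
\xi^\perp\delta\cH+\xi_\parallel^a\delta\cH_a=\delta p\cdot\delta_\xi z-\delta_\xi p\cdot\delta z+\partial_a\bk^a,
\end{equation}
with
\begin{equation}\label{k}
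\begin{split}
\bk^a={}&-2\xi_\parallel^b\,\delta\pi^a{}_b+\xi_\parallel^a\,p\cdot\delta z+\sqrt{-h}\,\xi^\perp D^a\Phi\,\delta\Phi\\
&-\sqrt{-h}\,(h^{ac}h^{bd}-h^{ab}h^{cd})\left(\xi^\perp D_b\delta h_{cd}-\partial_b\xi^\perp\delta h_{cd}\right).
\end{split}
\end{equation}
On solutions the left side of \eqref{RTid} vanishes. The variation of the charge is $\frac{1}{16\pi G}\oint\bk^u$, where $\oint=\int_0^{2\pi}d\vp$. This is the Iyer-Wald charge \cite{IW} with the corner term of \cite{HW} included, and the two agree in a gauge with zero shift (section \ref{s71}).

We will twice use a simple observation. Suppose that a current is local and linear in $\xi$, and is conserved for arbitrary $\xi$. Then its integral over a circle vanishes, because $\xi$ can be deformed to zero at a later time without being changed near that circle.

Let $\hat\bk^a$ be the current obtained from \eqref{RTid} in the variables $(z,\hat p)$. Let $\omega^a_\loc$ be the symplectic current of $L_\loc$, which satisfies
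\begin{equation}
\delta_1p_\loc\cdot\delta_2z-\delta_2p_\loc\cdot\delta_1z+\partial_a\omega^a_\loc(\delta_1,\delta_2)=0\,.
\end{equation}
Subtracting the two versions of \eqref{RTid} shows that $\bk^a-\hat\bk^a-\omega^a_\loc(\delta,\delta_\xi)$ is conserved for all $\xi$. Therefore, at any radius,
\begin{equation}\label{split}
\oint\bk^u=\oint\hat\bk^u+\oint\omega^u_\loc(\delta,\delta_\xi)\,.
\end{equation}

Consider the first term. For the vector \eqref{xi} we have $\xi_\parallel^a=s^a+O(X^{-2})$ and $\xi^\perp=C_\Phi\,O(1)$. The tangential part of $\hat\bk^a$ has the same form as in \eqref{k}. The normal part comes only from the derivatives in $\cR$, so it is $O(X^{-\eps})$ by \eqref{newH} and \eqref{limit}. Hence
\begin{equation}\label{khat}
\hat\bk^u\to s^b\,\delta t_{ub}+f\,t\,\delta\theta\,.
\end{equation}

For the second term, first evaluate $L_2$ on the leading metric $h_{ab}=e^{2B}\eta_{ab}$, with $B=\log(\rho\Omega)$. Define $\vartheta=B-A$, which tends to $\theta$, and $y=d\log\Omega/dA$. Using $\sqrt{-h}R=-2\Box B$, $dC=dA/W$ and $\partial_a\vartheta=-(1-y)\partial_aA$, we find up to a divergence
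\begin{equation}\label{kappa}
L_2=\partial^aC\,\partial_a(2B-A)=-\tilde\kappa\,(\partial\vartheta)^2,\qquad \tilde\kappa=\frac{1-2y}{W(1-y)^2}\,.
\end{equation}
Condition \eqref{Omega} gives $1-2y=\frac14\kappa W+O(X^{-q-\eps})$, and so $\tilde\kappa\to\kappa$. By contrast, the Jordan frame factor $\Omega=X^q$ gives $\tilde\kappa\simeq(1-q^2)/W$, which diverges unless $q=1$.

Let $\omega_0^a$ be the symplectic current of $L_2$ restricted in this way. We define
\begin{equation}\label{def}
\slashed{\delta}Q_s=\frac{1}{16\pi G}\lim_{\rho\to\infty}\oint\left[\bk^u-(\omega^u_\loc-\omega^u_0)(\delta,\delta_\xi)\right].
\end{equation}
When $q<2$ the subtraction has no effect. Indeed $L_0$ has no symplectic current, the coefficients of $L_2$ are $O(X^q)$, and \eqref{adm} then gives $\omega_\loc-\omega_0=O(X^{q-2})$. When $q\ge2$ the subtraction is a local corner counterterm of the kind introduced in \cite{CoMa}.

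In both cases only $\omega_0$ remains to be added to \eqref{khat}. Inserting \eqref{dtheta} and integrating by parts on the circle,
\begin{equation}\label{om0}
\begin{split}
\oint\omega_0^u&\to2\kappa\oint\left(\delta\dot\theta\,\delta_s\theta-\delta_s\dot\theta\,\delta\theta\right)\\
&=\kappa\,\delta\oint\left[f(\dot\theta^2+\theta'^2-2\theta'')+2Y(\dot\theta\theta'-\dot\theta')\right]+2\kappa\oint f\,\Box\theta\,\delta\theta\,.
\end{split}
\end{equation}
The sum of \eqref{khat} and \eqref{om0} is
\begin{equation}\label{main}
\begin{gathered}
\slashed{\delta}Q_s=\delta\cQ_s+\Theta_s(\delta)\,,\\
\cQ_s=\frac{1}{16\pi G}\oint T_{ub}\,s^b,\qquad \Theta_s(\delta)=\frac{1}{16\pi G}\oint f\,T\,\delta\theta\,.
\end{gathered}
\end{equation}
This holds for every $q>0$, every potential \eqref{V} and every solution obeying \eqref{bc}.

\subsection{Integrable sectors}\label{s43}

Consider a connected smooth family of solutions to which all the variations $\delta_s$ are tangent. We claim that $\slashed{\delta}Q_s$ is integrable on the family, for all $s$ and all $u$, if and only if
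\begin{equation}\label{sector}
T=\lambda\,e^{2\theta}
\end{equation}
with one constant $\lambda$ common to all its members.

To prove necessity, define $\Lambda=e^{-2\theta}T$. By \eqref{dtheta} and \eqref{ward} it transforms as a scalar, $\delta_s\Lambda=s^a\partial_a\Lambda$. Integrability requires $\oint f e^{2\theta}\,\delta\Lambda\wedge\delta\theta=0$. At a given time $f$ is an arbitrary function of $\vp$, so $\delta\Lambda\wedge\delta\theta=0$ at every boundary point. Contracting with $\delta_s$ gives
\begin{equation}
(s^a\partial_a\Lambda)\,\delta\theta=(s^a\partial_a\theta+\sigma)\,\delta\Lambda\,.
\end{equation}
At any chosen point there is a conformal Killing vector with $s^a=0$ and $\sigma\neq0$. Hence $\delta\Lambda=0$ for every tangent variation. Taking $\delta=\delta_s$ then gives $\partial_a\Lambda=0$, which is \eqref{sector}. We did not assume that the family is defined by a local relation between the fields.

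Conversely, \eqref{sector} is invariant because $\Lambda$ is a scalar, and it implies $T\delta\theta=\frac12\delta T$. Then $\slashed{\delta}Q_s=\delta H_s$ with
\begin{equation}\label{H}
H_s=\frac{1}{16\pi G}\oint\left(T_{ub}-\tfrac12\eta_{ub}T\right)s^b.
\end{equation}
It also implies $T\partial_b\theta=\frac12\partial_bT$. By \eqref{ward} the traceless tensor in \eqref{H} is divergence free, so every $H_s$ is conserved.

No sector is empty. By section \ref{s41}, one may choose $\theta(u,\vp)$ freely, together with two chiral functions $T_{\pm\pm}(x^\pm)$, where $x^\pm=u\pm\vp$. The scalar is therefore reflected at infinity, but not frozen. Written as $2\kappa\Box\theta-\lambda e^{2\theta}=-t$, condition \eqref{sector} is a Liouville equation driven by the bulk.

\section{Exact solutions}\label{s5}

\subsection{Stationary black holes}

The rotating black hole of \cite{AGNO} solves the theory with $V=-6X^{-2}+\frac32\beta^2X^{-8}$. It is the metric \eqref{bondi} with
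\begin{equation}
\cV=-\rho^2+\frac{\cV_1}{\rho}\,,\qquad \cU=\frac{\beta}{\cE^3\rho}\,,\qquad X=\cE\rho\,,
\end{equation}
where $\cE$ and $\cV_1$ are constants. Here $\kappa=0$, and we take $W=2X^{-1}+O(X^{-7})$. The induced metric is $\cE^2\rho^4(\eta_{ab}+\rho^{-3}m_{ab})$, with $m_{uu}=\cV_1$, $m_{u\vp}=\beta\cE^{-3}$ and $m_{\vp\vp}=0$. Subtracting $\sqrt{-h}\,W\delta^a_b$ from $\pi^a{}_b$ gives
\begin{equation}
t_{ab}=\cE\left(3m_{ab}-\eta_{ab}\,m^c{}_c\right).
\end{equation}
Formula \eqref{main} then reproduces the non-integrable mass $(2\cE\delta\cV_1+3\cV_1\delta\cE)/8G$ of \cite{AGNO}. Each black hole lies in the sector $\lambda=-\cE^3\cV_1$, where it has a well defined mass and angular momentum,
\begin{equation}
H_{\partial_u}=\frac{3\,\cE\cV_1}{16G}\,,\qquad H_{\partial_\vp}=\frac{3\beta}{8G\,\cE^2}\,.
\end{equation}

\subsection{Dynamical domain walls}\label{s52}

For any potential we may replace $\eta_{ab}$ in \eqref{wall} by a flat metric $e^{2\theta}\eta_{ab}$, with $\Box\theta=0$. Only $L_0$ contributes to $p_\loc$ on the slices of constant $\Phi$, so $t_{ab}=0$. These solutions lie in the sector $\lambda=0$.

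For $V=-6X^{-2}+4kX^{-3}$ the family can be enlarged. In terms of $\bar g_{\mu\nu}=X^{-2}g_{\mu\nu}$ the Lagrangian is $\sqrt{-\bar g}\,(X\bar R+6X-4k)$. If $\bar g$ is locally AdS$_3$ with unit radius, the field equations reduce to
\begin{equation}\label{hess}
\bar\nabla_\mu\bar\nabla_\nu Z=Z\,\bar g_{\mu\nu}\,,\qquad Z=X-k\,.
\end{equation}
This implies that $\nu=(\bar\nabla Z)^2-Z^2$ is constant. At large $Z$ the solutions are the warped products
\begin{equation}\label{liou}
ds^2=X^2\left[\frac{dZ^2}{Z^2+\nu}+(Z^2+\nu)\,e^{2\theta}\eta_{ab}dx^adx^b\right],\qquad \Box\theta=\nu e^{2\theta},
\end{equation}
where the last equation is the condition for $\bar g$ to have curvature $-1$.

The dynamical solution of \cite{AGNO} is of this type, with $Z=\rho\,\cE-\dot\cE$. Evaluating $\nu$ at large $\rho$ gives $\nu=\cE^2\Box\theta$, which vanishes there. Thus \eqref{liou} extends their free boson to a Liouville field.

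With $W=(2X-k)/X^2$, the momenta on the slices of constant $Z$ are
\begin{equation}
\begin{split}
\pi^a{}_b&=e^{2\theta}\delta^a_b\,(Z^2+\nu)^{1/2}\,(Z^2+\nu+XZ)\,,\\
(\pi_\loc)^a{}_b&=e^{2\theta}\delta^a_b\,(Z^2+\nu)(2Z+k)\,.
\end{split}
\end{equation}
Their difference gives $t^a{}_b=-k\nu e^{2\theta}\delta^a_b$. Since $\kappa=k$,
\begin{equation}
T=-2k\nu e^{2\theta}+2k\Box\theta=0\,,\qquad T_{\pm\pm}=2k\,\frac{\partial_\pm^2\cE}{\cE}\,.
\end{equation}
The whole Liouville family therefore lies in the sector $\lambda=0$, and its charges are integrable and conserved.

\section{Charge algebra}\label{s6}

The charge $\cQ_s$ is the integral of the current $J^a_s=-T^a{}_bs^b$. By \eqref{ward} and \eqref{dtheta}, $\partial_aJ^a_s=-T\delta_s\theta$. Treating $J^a$ as a vector density, the transformation law in \eqref{ward} gives
\begin{equation}
\delta_{s_2}J^a_{s_1}=J^a_{[s_1,s_2]}+s_2^a\,\partial_bJ^b_{s_1}+\partial_b\left(s_2^bJ^a_{s_1}-s_2^aJ^b_{s_1}\right)+2\kappa\,s_1^b\,\partial^a\partial_b\sigma_2\,.
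\end{equation}
We integrate the $u$ component over the circle. The third term drops out and the second gives $-\Theta_{s_2}(\delta_{s_1})$. Using $\ddot\sigma=Y'''$ and $\dot\sigma'=f'''$ in the last term, the Barnich-Troessaert bracket on the full phase space is
\begin{equation}\label{BTalg}
\begin{gathered}
\delta_{s_2}\cQ_{s_1}+\Theta_{s_2}(\delta_{s_1})=\cQ_{[s_1,s_2]}+\cK(s_1,s_2)\,,\\
\cK(s_1,s_2)=\frac{\kappa}{8\pi G}\oint\left(Y_1'''f_2-f_1Y_2'''\right).
\end{gathered}
\end{equation}
The extension does not depend on the fields.

On a sector \eqref{sector} no modified bracket is needed. The symplectic flux $\delta T\wedge\delta\theta$ vanishes and $H_s$ generates $\delta_s$. The traceless part of $T_{ab}$ is conserved and obeys the same transformation law as $T_{ab}$. Repeating the computation for it gives the Dirac bracket
\begin{equation}\label{dirac}
\{H_{s_1},H_{s_2}\}=\delta_{s_2}H_{s_1}=H_{[s_1,s_2]}+\cK(s_1,s_2)\,.
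\end{equation}

\subsection{Mode expansion}

For $s=e^{inx^\pm}\partial_\pm$ the generators are $\mathcal{L}^\pm_n=\frac{1}{16\pi G}\oint e^{inx^\pm}T_{\pm\pm}$, and \eqref{dirac} reads
\begin{equation}\label{vir}
\begin{gathered}
i\{\mathcal{L}^\pm_n,\mathcal{L}^\pm_m\}=(n-m)\mathcal{L}^\pm_{n+m}+\frac{c}{12}\,n^3\delta_{n+m,0}\,,\qquad \{\mathcal{L}^+_n,\mathcal{L}^-_m\}=0\,,\\
c=\frac{3\kappa l}{2G}\,.
\end{gathered}
\end{equation}
For the potential \eqref{Vsrc} with $\Omega=e^{\Phi/2}$ this is $c=3kl/2G$, at every time and for every $\lambda$. As an example, the solution \eqref{liou} with $\cE=\cos u$ and $\nu=-1$, defined for $|u|<\pi/2$, has the charges $\mathcal{L}^\pm_0=-c/24$ of global AdS$_3$.

The constant $\kappa$ is part of the boundary conditions, but an AdS vacuum selects a value for it. Suppose that $W$ increases monotonically, as $\Phi$ decreases, up to a nondegenerate maximum $W(\Phi_*)=1/L$. The wall \eqref{wall} then ends at an AdS$_3$ vacuum of radius $L$. Choose $\Omega$ so that $\tilde\kappa$ in \eqref{kappa} equals $\kappa$ identically. This gives
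\begin{equation}
y=\frac{\sqrt{1-\kappa W}}{1+\sqrt{1-\kappa W}}\,,
\end{equation}
which is real along the whole wall only if $\kappa\le L$.

At $\Phi_*$ the function $A$ diverges logarithmically to $-\infty$. If $\kappa<L$, then $y$ has a positive limit and $\Omega\to0$. If $\kappa=L$, then $y$ vanishes linearly and $\Omega$ has a finite nonzero limit. So this conformal factor is regular at the vacuum exactly when $c$ is the Brown-Henneaux central charge of that vacuum.

For the potentials of arbitrary $q$ given in \cite{AGNO} one has $W=(q+1)X^{-q}-kqX^{-q-1}$ with $k>0$. The selected value is $c=3k^ql/2G$, and at $q=1$ the regular factor is precisely $\Omega=e^{\Phi/2}$.

\subsection{Black hole entropy}

Consider any static black hole $ds^2=dr^2-a_1(r)^2du^2+a_2(r)^2d\vp^2$ with $\Phi=\Phi(r)$, $\theta=0$, temperature $T_H>0$ and horizon radius $R_h$. The equation $R^u{}_u=R^\vp{}_\vp$ says that $\pi^\vp{}_\vp-\pi^u{}_u=a_2\partial_ra_1-a_1\partial_ra_2$ is constant. Its value at the horizon is $2\pi T_HR_h$. Since $(\pi_\loc)^a{}_b$ is a pure trace here, $T_{\pm\pm}=\pi T_HR_h$.

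Rescaling $x^\pm$ by constants $e^{w_\pm}$ before identifying $\vp$ produces rotating black holes in the same sector. Their charges and entropy are
\begin{equation}
\mathcal{L}_0^\pm=\frac{\pi T_HR_h}{8G}\,e^{2w_\pm},\qquad S_{\rm BH}=\frac{\pi R_h}{4G}\left(e^{w_+}+e^{w_-}\right).
\end{equation}
Exchanging $a_1$ with $a_2$ and rescaling both coordinates by $1/(2\pi T_H)$ produces a smooth soliton. It has the same $\lambda$, and $\mathcal{L}_0^\pm=\mathcal{L}_0^{\rm sol}=-R_h/(32\pi GT_H)$. Therefore
\begin{equation}\label{cardy}
S_{\rm BH}=4\pi\sqrt{-\mathcal{L}_0^{\rm sol}\,\mathcal{L}_0^+}+4\pi\sqrt{-\mathcal{L}_0^{\rm sol}\,\mathcal{L}_0^-}\,.
\end{equation}
This is the form of the Cardy formula used for asymptotically AdS hairy black holes in \cite{CMT}. With a fixed boundary scalar, Chan-Mann asymptotics lead instead to a formula with $q$-dependent exponents \cite{Sha,BGH}. In a sector \eqref{sector} the usual square roots hold for every $q$.

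\section{Discussion}\label{s7}

We have shown that the conformal symmetry of these asymptotically locally flat spacetimes has conserved, integrable generators in the presence of a propagating scalar. We have also found all the invariant families on which the charges are integrable. The central charge does not depend on time. It does depend on the subleading term of $\Omega$, so it is a property of the boundary conditions and not of the bulk action alone.

The analysis has the usual limits of an asymptotic one. The general solution is constructed as a formal series, and we have not studied the initial-boundary value problem with condition \eqref{sector}. Nor have we shown that the energy is bounded below. In particular, \eqref{cardy} is an identity between classical charges and not a counting of states, and $\mathcal{L}_0^{\rm sol}$ is in general different from $-c/24$.

\subsection{Comparison to the conformal Bondi gauge}\label{s71}

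On a surface of constant $\rho$ the Iyer-Wald symplectic potential is \cite{HW}
\begin{equation}
p\cdot\delta z-2\,\delta(\sqrt{-h}K)+\partial_ac^a,\qquad c^a=-\frac{\sqrt{-h}}{N}\,\delta N^a.
\end{equation}
The observation of section \ref{s42} then gives
\begin{equation}
\oint\bk^u_{\rm IW}=\oint\left[\bk^u-\delta c^u(\delta_\xi)+\delta_\xi c^u(\delta)\right].
\end{equation}
The two charges agree when the shift vanishes. By \eqref{adm}, this can always be arranged by a change of $x^a$ of order $X^{-2}$.

In the gauge \eqref{bondi} the shift does not vanish. With $F=-\cV+\cU^2/\rho^2$ one has $N^v=1/F$ and $\sqrt{-h}/N=X\rho F$, so $c^u\to-\cE\delta\cV_0$. The charges of \cite{AGNO} are therefore
\begin{equation}\label{corner}
\slashed{\delta}Q^{\rm IW}_s=\slashed{\delta}Q_s+\frac{1}{16\pi G}\oint\left(\delta\cE\,\delta_s\cV_0-\delta_s\cE\,\delta\cV_0\right).
\end{equation}

This relation provides an independent check of \eqref{main}. On the free boson solutions $\cE\cV_0=\cE''+\ddot\cE$, $\cE\,\cU_0=\dot\cE'$ and $2\dot\cU_0=\cV_0'$. These identities imply
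\begin{equation}
\oint\left[\cV_0(Y\cE'-Y'\cE)+2Y'''\cE\right]=2\oint Y\dot\cE\,\cU_0\,.
\end{equation}
We insert this in \eqref{corner}, together with
\begin{equation}
\begin{split}
\delta_s\cE&=f\dot\cE+Y\cE'-Y'\cE\,,\\
\delta_s\cV_0&=Y\cV_0'+2Y'\cV_0-2Y'''+2f\cU_0'+4f'\cU_0\,,
\end{split}
\end{equation}
and obtain
\begin{equation}
\begin{split}
16\pi G\,\slashed{\delta}Q^{\rm IW}_s={}&\delta\oint(k-\dot\cE)(f\cV_0+2Y\cU_0)\\
&+\oint\left(4f'\cU_0\,\delta\cE+2f\cU_0'\,\delta\cE+f\cV_0\,\delta\dot\cE\right).
\end{split}
\end{equation}
This is exactly the expression found in \cite{AGNO}. Since $\slashed{\delta}Q_s=\delta H_s$ on these solutions, all of its non-integrability comes from the corner term.

Finally, the extension found in \cite{AGNO} is
\begin{equation}
\cK_{\rm B}=\frac{1}{8\pi G}\oint\left[(k-\dot\cE)(Y_1'''f_2-f_1Y_2''')+\cE'''(f_1'f_2-f_1f_2')\right].
\end{equation}
Add $\mathcal{N}_s=\frac{1}{8\pi G}\oint Y'''\cE$ to the integrable part of their charge. The extension changes by
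\begin{equation}
\begin{split}
&\delta_{s_2}\mathcal{N}_{s_1}-\delta_{s_1}\mathcal{N}_{s_2}-\mathcal{N}_{[s_1,s_2]}\\
&\qquad=\frac{1}{8\pi G}\oint\left[\dot\cE\,(Y_1'''f_2-f_1Y_2''')-\cE'''(f_1'f_2-f_1f_2')\right].
\end{split}
\end{equation}
Here we used $Y_{[1,2]}=Y_1Y_2'-Y_1'Y_2+f_1f_2'-f_1'f_2$; the terms bilinear in $Y_1$ and $Y_2$ cancel after one integration by parts. The new extension is the constant $\cK$ of \eqref{BTalg} with $\kappa=k$. Thus, even for the Iyer-Wald charges, the time dependent part of $\cK_{\rm B}$ is a coboundary and does not describe a flow of the central charge.

\appendix

\section{Local solution of the Hamilton-Jacobi equation}\label{A}

To solve \eqref{W}, set $W=\sqrt{-V/2}\,\cosh\psi$ and $W_\Phi=-\sqrt{-V/2}\,\sinh\psi$. These are compatible if
\begin{equation}
\psi_\Phi=-1-\frac{V_\Phi}{2V}\coth\psi=-1+\left(\frac qb+O(X^{-\eps})\right)\coth\psi\,.
\end{equation}
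Since $q<b$, the limiting equation has a linearly stable fixed point at $\tanh\psi=q/b$. Solutions that start near it at large $\Phi$ approach it exponentially fast, which gives \eqref{W}.

Let $p_{2n}$ be the variational derivative of $L_{2n}$. Equation \eqref{W} states that $\cH(z,p_0)$ has no term without derivatives. Moreover,
\begin{equation}\label{lin}
2C_\Phi\langle p_0,p\rangle=\pi_\Phi+2A_\Phi\pi^a{}_a\,,
\end{equation}
which is the momentum conjugate to $\Phi$ at fixed $\gamma_{ab}$. The terms with $2n$ derivatives in $\cH(z,p_\loc)$ therefore cancel if
\begin{equation}\label{rec}
\frac{\delta}{\delta\Phi}\bigg|_\gamma\int L_{2n}=-F_{2n}\,,
\end{equation}
where
\begin{equation}
\begin{split}
F_2&=-C_\Phi\sqrt{-h}\left(R[h]-\tfrac12D^a\Phi D_a\Phi\right),\\
F_{2n}&=C_\Phi\sum_{i=1}^{n-1}\langle p_{2i},p_{2n-2i}\rangle\qquad(n\ge2).
\end{split}
\end{equation}
Up to a divergence, $L_2=\sqrt{-\gamma}\,(CR[\gamma]+\gamma^{ab}\partial_aC\partial_bA)$. For $n=1$, equation \eqref{rec} then reduces to $C_\Phi A_{\Phi\Phi}-A_\Phi C_{\Phi\Phi}=-\frac12C_\Phi$, which follows from \eqref{AC}.

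For $n\ge2$ we use induction, with the integrability argument of \cite{PSS}. Assume that covariant $L_0,\dots,L_{2n-2}$ have been found, with $p_{2i}=O(X^{q+2-2i})$. Then $F_{2n}=O(X^{q+2-2n})$.

The Poisson bracket of $\int\zeta_1C_\Phi\cH$ with $\int\zeta_2C_\Phi\cH$ is proportional to the momentum constraint. The factors $C_\Phi$ add no further terms, because $\cH$ contains no derivatives of the momenta. The bracket thus vanishes on $p=p_0+\dots+p_{2n-2}$. There $C_\Phi\cH$ equals $F_{2n}$ plus terms with more derivatives. By \eqref{lin}, at lowest order $\int\zeta C_\Phi\cH$ generates the shift $\delta_\zeta\Phi=\zeta$ at fixed $\gamma_{ab}$. The lowest order of the bracket is therefore
\begin{equation}
\int\left(\zeta_1\,\delta_{\zeta_2}F_{2n}-\zeta_2\,\delta_{\zeta_1}F_{2n}\right)=0\,.
\end{equation}
This is the condition for $F_{2n}$ to be a variational derivative with respect to $\Phi$. Hence \eqref{rec} is solved by
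\begin{equation}
L_{2n}=-(\Phi-\Phi_0)\int_0^1da\;F_{2n}\left[\gamma,\Phi_0+a(\Phi-\Phi_0)\right],
\end{equation}
for a fixed large constant $\Phi_0$. This density is local and covariant. Its coefficients are $O(X^{q+2-2n})$ as long as $2n\le q+2$, which closes the induction.

We stop at the largest such $n$. The uncancelled terms have $2m>q+2$ derivatives and are $O(X^{q+2-2m})$, so $C_\Phi\cH(z,p_\loc)=O(X^{-\eps})$. Substituting $p=p_\loc+\hat p$ and using \eqref{lin},
\begin{equation}
C_\Phi\cH=P+C_\Phi\cH(z,p_\loc)+2C_\Phi\langle p_\loc-p_0,\hat p\rangle+C_\Phi\langle\hat p,\hat p\rangle\,.
\end{equation}
Since $C_\Phi/\sqrt{-h}=O(X^{-q-2})$ and $p_\loc-p_0=O(X^q)$, this is \eqref{newH}.

\section{Radial evolution}\label{B}

On solutions, a normal deformation with $\xi^\perp=C_\Phi\zeta$ is generated by $\int\zeta(P+\cR)$. The term $P$ shifts $\Phi$ and leaves $\gamma_{ab}$ and $\hat\pi^a{}_b$ unchanged. If $\zeta=O(1)$ and $\hat p=O(X^r)$, then \eqref{newH} and the constraint $P=-\cR$ give
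\begin{equation}\label{est}
\delta_\zeta\hat\pi^a{}_b\,,\;P\;=\;O(X^{-\eps})+O(X^{r-2})+O(X^{2r-q-2})\,.
\end{equation}

\emph{Existence of the limit.} From \eqref{bc} and \eqref{adm},
\begin{equation}
K^a{}_b=W\left(\delta^a_b+O(X^{-\eps})\right),\qquad n^\mu\partial_\mu\Phi=-2W_\Phi\left(1+O(X^{-\eps})\right).
\end{equation}
The leading terms are those of $p_0$, so $\hat p=O(X^r)$ with $r=q+2-\eps$. The derivative $\rho\partial_\rho$ is a normal deformation with $\zeta=O(1)$, plus a Lie derivative along $\rho N^a=O(X^{-2})$. Hence $\rho\partial_\rho\hat\pi^a{}_b$ obeys \eqref{est}. Integrating in $\rho$ replaces $r$ by $\max(0,r-\min(2,\eps))$. After finitely many steps $r=0$. The right side of \eqref{est} is then $O(X^{-\eps})$, and one more integration gives \eqref{limit}.

\emph{Covariance.} With $r=0$, equation \eqref{est} shows that normal deformations with $\zeta=O(1)$ do not change $t^a{}_b$. Under \eqref{xi} it therefore transforms as a mixed tensor density, which is equivalent to $\delta_st_{ab}=\cL_st_{ab}$.

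The same estimates hold for the foliations by level sets of $\rho^{1-a}\Omega^a$, with $0\le a\le1$. Varying $a$ is again a deformation with $\zeta=O(1)$ and tangential part $O(X^{-2})$. So $t^a{}_b$ may also be computed on slices of constant $\Phi$, as we did in section \ref{s52}.

\emph{Construction of solutions.} Take $\Phi$ as the radial coordinate, with zero shift, and solve $P+\cR=0$ for $P$ by iteration. The function $-P$ is the Hamiltonian density for evolution in $\Phi$. By \eqref{newH}, Hamilton's equations have the form
\begin{equation}
\partial_\Phi\gamma_{ab}=O(X^{-2})\,,\qquad \partial_\Phi\hat\pi^a{}_b=O(X^{-\eps})\,,
\end{equation}
where the right sides are local functions of $\gamma_{ab}$ and $\hat\pi^a{}_b$. We integrate from $\Phi=\infty$, with limits $e^{2\theta}\eta_{ab}$ and $\frac12t^a{}_b$, and iterate. Each iteration gains a factor $X^{-\eps}$, so this defines a formal solution to all orders.

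The Hamiltonian is invariant under diffeomorphisms of the slices, so $\cH_b$ is independent of $\Phi$. It vanishes if its limit does, and that condition is \eqref{wardt}. The lapse is $C_\Phi/(1+\partial\cR/\partial P)$, and the metric is
\begin{equation}
ds^2=\left(1+O(X^{-2})\right)\frac{dA^2}{W^2}+e^{2A}\left(e^{2\theta}\eta_{ab}+O(X^{-2})\right)dx^adx^b.
\end{equation}
Now define $\rho$ by $\rho\,\Omega=e^{A+\theta}$. Then $(1-y)\,dA=d\rho/\rho-d\theta$, with $y=\frac12+O(X^{-q})$, and the solution takes the form \eqref{bc}.

\begin{thebibliography}{99}
\bibitem{BH} J.~D.~Brown and M.~Henneaux, Commun.\ Math.\ Phys.\ 104 (1986) 207.
\bibitem{CM} K.~C.~K.~Chan and R.~B.~Mann, Phys.\ Rev.\ D 50 (1994) 6385.
\bibitem{KST} I.~Kanitscheider, K.~Skenderis and M.~Taylor, ``Precision holography for non-conformal branes,'' arXiv:0807.3324.
\bibitem{AGNO} A.~Anabal\'on, H.~A.~Gonz\'alez, A.~Neira-Gallegos and J.~Oliva, ``New boundary conditions in Einstein-scalar gravity in three dimensions,'' JHEP 12 (2023) 149, arXiv:2307.16027.
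\bibitem{BT} G.~Barnich and C.~Troessaert, ``BMS charge algebra,'' arXiv:1106.0213.
\bibitem{HW} D.~Harlow and J.-q.~Wu, ``Covariant phase space with boundaries,'' arXiv:1906.08616.
\bibitem{PSS} J.~Parry, D.~S.~Salopek and J.~M.~Stewart, ``Solving the Hamilton-Jacobi equation for general relativity,'' Phys.\ Rev.\ D 49 (1994) 2872.
\bibitem{Pap1} I.~Papadimitriou, ``Holographic renormalization as a canonical transformation,'' arXiv:1007.4592.
\bibitem{Pap2} I.~Papadimitriou, ``Holographic renormalization of general dilaton-axion gravity,'' arXiv:1106.4826.
\bibitem{CoMa} G.~Comp\`ere and D.~Marolf, ``Setting the boundary free in AdS/CFT,'' arXiv:0805.1902.
\bibitem{Tro} C.~Troessaert, ``Enhanced asymptotic symmetry algebra of AdS$_3$,'' arXiv:1303.3296.
\bibitem{AP} L.~Apolo and M.~Porrati, ``Free boundary conditions and the AdS$_3$/CFT$_2$ correspondence,'' arXiv:1401.1197.
\bibitem{AS} K.~Allameh and E.~Shaghoulian, ``Timelike Liouville theory and AdS$_3$ gravity at finite cutoff,'' arXiv:2508.03236.
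\bibitem{CBC} ``Holography for AdS gravity with conformal boundary conditions,'' arXiv:2612.17068; ``On dynamical boundaries in 3D gravity and holography,'' arXiv:2612.25059.
\bibitem{HMTZ} M.~Henneaux, C.~Mart\'inez, R.~Troncoso and J.~Zanelli, Phys.\ Rev.\ D 65 (2002) 104007.
\bibitem{RZ} R.~Ruzziconi and C.~Zwikel, ``Conservation and integrability in lower-dimensional gravity,'' arXiv:2012.03961.
\bibitem{MZ} R.~McNees and C.~Zwikel, ``Finite charges from the bulk action,'' arXiv:2306.16451.
\bibitem{CG} L.~Ciambelli and M.~Geiller, ``Field-dependent diffeomorphisms and the transformation of surface charges between gauges,'' arXiv:2412.14992.
\bibitem{RS} A.~Rignon-Bret and S.~Speziale, ``General covariance and boundary symmetry algebras,'' arXiv:2403.00730.
\bibitem{BGMO} J.~Bosma, M.~Geiller, S.~Majumdar and B.~Oblak, ``Radiative asymptotic symmetries of 3D Einstein-Maxwell theory,'' arXiv:2311.09156.
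\bibitem{CDGM} A.~Campoleoni, A.~Delfante, M.~Geiller and N.~Maindiaux, ``Asymptotically-FLRW$_3$ spacetimes,'' arXiv:2606.02722.
\bibitem{RT} T.~Regge and C.~Teitelboim, Annals Phys.\ 88 (1974) 286.
\bibitem{IW} V.~Iyer and R.~M.~Wald, Phys.\ Rev.\ D 50 (1994) 846.
\bibitem{CMT} F.~Correa, C.~Mart\'inez and R.~Troncoso, ``Scalar solitons and the microscopic entropy of hairy black holes in three dimensions,'' arXiv:1010.1259.
\bibitem{Sha} E.~Shaghoulian, ``A Cardy formula for holographic hyperscaling-violating theories,'' arXiv:1504.02094.
\bibitem{BGH} M.~Bravo-Gaete, S.~G\'omez and M.~Hassa\"ine, ``Towards the Cardy formula for hyperscaling violation black holes,'' arXiv:1505.00702.
\end{thebibliography}

\end{document}
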